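\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\gC}{\mathfrak C}
\newcommand{\cX}{\mathscr X}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Rang}{\operatorname{Rang}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\GP}{\mathrm{GP}}
\newcommand{\rest}{{\restriction}}
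\renewcommand{\thesubsection}{\thesection\Alph{subsection}}

\begin{document}

\title[Dependent finite diagrams]{Dependent finite diagrams: recounting types and large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah proved that a dependent first order theory has few types up to conjugacy over a large saturated model, and that it has a generic pair. We ask whether this survives when types are omitted, that is, for dependent finite diagrams. The answer is independent of ZFC, relative to a strongly compact cardinal. First, if $\theta>|T|$ is strongly compact, both theorems hold for every good dependent diagram of $T$ at every $\lambda=\lambda^{<\lambda}>\theta$ which is not the successor of a cardinal of cofinality $<\theta$. This was known only for measurable $\lambda$. At the successor cardinals in this range, having few types characterizes dependence. Second, one countable dependent theory has a good diagram with $2^\lambda$ types up to conjugacy, and no generic pair, whenever $\lambda=\lambda^{<\lambda}$ satisfies a square principle. This happens at $\aleph_1$ under CH, and in $\mathbf L$ at every regular uncountable cardinal which is not weakly compact.
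\end{abstract}

\maketitle
\setcounter{section}{-1}

\section*{Annotated Content}

\noindent\S0\quad Introduction

\smallskip\noindent\S1\quad Averages and partitions
\begin{quote}
[We draw from dependence the facts needed about $\theta$-complete ultrafilters, ending with a polarized partition claim.]
\end{quote}

\noindent\S2\quad Solving one type
\begin{quote}
[The type of a finite tuple over a saturated model can be computed inside the model, by one of $\lambda$ rules. Suitable limits of parameters for the rule are again such parameters.]
\end{quote}

\noindent\S3\quad Resolutions
\begin{quote}
[We solve many types at once. The resulting objects are dense, are closed under unions, and are determined by their shapes.]
\end{quote}

\noindent\S4\quad Recounting and generic pairs

\smallskip\noindent\S5\quad A dependent diagram with many types
\begin{quote}
[Over a suitable ultrametric space, types code initial segments of an ultrapower of a linear order, and these code stationary sets.]
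\end{quote}

\noindent\S6\quad Concluding remarks

\section{Introduction}

\subsection{The results}

The thesis of \cite{Sh950} is that dependent classes have a structure theory, made of a stable part and an order-like part. Two test problems support it there: counting types up to automorphisms, and the generic pair conjecture. Stability theory does not need the compactness theorem. Already in \cite{Sh3} it was developed, in ZFC, for the models of a theory which omit a given set of types, that is, for finite diagrams. In \cite[\S7A]{Sh950} Shelah is led to dependent finite diagrams, and Kaplan, Lavi and Shelah \cite{KLS} began their study.

Below, ``saturated'' is meant relative to the diagram; see \S0C.

\begin{definition}\label{tests}
Let $D$ be a good finite diagram of $T$ and let $\lambda=\lambda^{<\lambda}>|T|$.

\noindent 1) Two types over a model $M$ are \emph{conjugate} if an automorphism of $M$ takes one to the other. $\Rec_\lambda(D)$ says that, for each $\kappa<\lambda$, the types in $\kappa$ variables over the saturated model of cardinality $\lambda$ fall into at most $\lambda$ conjugacy classes.

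\noindent 2) Assume $2^\lambda=\lambda^+$. $\GP_\lambda(D)$ says the following. If $\langle M_\alpha:\alpha<\lambda^+\rangle$ is an increasing continuous chain of models of cardinality $\lambda$ whose union is saturated of cardinality $\lambda^+$, then for some club $E\subseteq\lambda^+$ the pairs $(M_\beta,M_\alpha)$, for $\alpha<\beta$ in $E$ of cofinality $\lambda$, are all isomorphic.
\end{definition}

\begin{question}\label{main}
Do $\Rec_\lambda(D)$ and $\GP_\lambda(D)$ hold for dependent $D$ and large $\lambda$, as they do in the first order case?
\end{question}

\begin{theorem}\label{A}
Let $\theta>|T|$ be strongly compact, and let $\lambda=\lambda^{<\lambda}>\theta$ not be the successor of a cardinal of cofinality $<\theta$. Let $D$ be a good finite diagram of $T$.

\noindent 1) If $D$ is dependent then $\Rec_\lambda(D)$ holds, and so does $\GP_\lambda(D)$ when $2^\lambda=\lambda^+$.

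\noindent 2) If $D$ is independent and $\lambda$ is a successor, then both fail.
\end{theorem}

Let $\boxtimes_\lambda$ be Jensen's principle: there are a stationary $E\subseteq\{\delta<\lambda:\cf(\delta)=\aleph_0\}$ and clubs $C_\delta\subseteq\delta$, for limit $\delta<\lambda$, such that
\[
\alpha\in\acc(C_\delta)\ \Rightarrow\ \alpha\notin E\ \text{ and }\ C_\alpha=C_\delta\cap\alpha .
\]
Here $\acc(C)$ is the set of non-zero $\alpha\in C$ with $\alpha=\sup(C\cap\alpha)$. The principle is trivially true for $\lambda=\aleph_1$, and for $\lambda=\nu^+$ it follows from $\square_\nu$. In $\mathbf L$ it holds for each regular uncountable $\lambda$ which is not weakly compact. See \cite{Je} and \cite[Ch.~IV, VII]{De}.

\begin{theorem}\label{B}
There are a countable dependent theory $T$ and a good finite diagram $D$ of $T$, so a dependent one, with the following property. If $\lambda=\lambda^{<\lambda}>\aleph_0$ and $\boxtimes_\lambda$ holds, then there are $2^\lambda$ pairwise non-conjugate $1$-types over the saturated model of cardinality $\lambda$. In particular $\Rec_\lambda(D)$ fails, and so does $\GP_\lambda(D)$ when $2^\lambda=\lambda^+$.
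\end{theorem}

\begin{conclusion}\label{indep}
Assume GCH, and consider the statement: for each good dependent diagram $D$ of a countable theory, $\GP_{\nu^+}(D)$ holds for all large enough regular $\nu$. It is true if there is a strongly compact cardinal, and it is false if $\mathbf V=\mathbf L$. The same holds for $\Rec$.
\end{conclusion}

So the two theorems of \cite{Sh950} are not consequences, in ZFC, of dependence and amalgamation. They need some compactness, supplied either by first order logic or by the universe of sets. The cardinals which we do not settle are listed in \S6.

\subsection{Earlier work and the method}

For first order $T$, Shelah proved the generic pair conjecture at measurable $\lambda$ in \cite{Sh900}, and both statements for all large $\lambda=\lambda^{<\lambda}$ in \cite{Sh950}. In \cite{KLS} the measurable case is carried over to finite diagrams, with a strongly compact cardinal below $\lambda$ standing in for compactness. Theorem \ref{A} removes the measurability. Theorem \ref{B} shows that large cardinals cannot be removed altogether.

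Several parts of our proof come from these papers. Claim \ref{dec} is Shelah's basic decomposition, which has a version for diagrams in \cite{KLS}. Claim \ref{part} is a relative of the partition theorem of \cite[\S4A]{Sh950}, and we apply it twice, as is done in \cite[\S4B]{Sh950}. The back-and-forth arguments follow \cite[\S3B, \S7A]{Sh950} and the good families of \cite{KLS}. Claim \ref{morley}(3) is a form of the classical fact that in a dependent theory a coheir is determined by its Morley sequence; see \cite[Ch.~2]{Si}. Our rules are close in spirit to the honest definitions of \cite{CS}.

The obstacle to following \cite{Sh950} further is that decompositions are built there in $\omega$ steps, and the limit is taken along an ultrafilter on $\omega$. Such a limit may realize an omitted type. Instead we attach to each finite tuple a global type, which we call its solver. Solvers for different tuples are combined by taking products, and Morley sequences make the pieces fit together. Only $\theta$-complete ultrafilters are used.

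The example is of a different nature. Golshani and Shelah \cite{GS} studied how the cuts of ultrapowers of saturated linear orders depend on square principles and large cardinals. We count initial segments of such an ultrapower up to automorphisms, and we show that a dependent diagram can make them invariants of types.

\subsection{Basic definitions}

\begin{definition}\label{diagram}
Let $T$ be a complete first order theory.

\noindent 1) A \emph{finite diagram} of $T$ is the set $D$ of complete types over $\emptyset$ of the finite tuples of some model of $T$. A \emph{$D$-set} is a subset of a model of $T$ all of whose finite tuples have their types in $D$.

\noindent 2) $D$ is \emph{good} if for every $\kappa$ some $M\models T$ of cardinality $\ge\kappa$ is a $D$-set and realizes $\tp(a/A)$ whenever $A\subseteq M$, $|A|<\kappa$, and $A\cup\{a\}$ is a $D$-set in an elementary extension of $M$.
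\end{definition}

\begin{convention}
For good $D$ we work in a model $\gC$ as in \ref{diagram}(2), for a cardinal $\bar\kappa$ larger than all the sets considered. We take it such that elementary maps of cardinality $<\bar\kappa$ extend to automorphisms; see \cite{Sh3}, \cite{GL}.

Models are elementary submodels of $\gC$. A \emph{type} is a complete type all of whose restrictions to finitely many variables and parameters are realized in $\gC$. Such a type is realized in $\gC$ if it has $<\bar\kappa$ variables and parameters. A \emph{global} type is a type over $\gC$. We write $a\equiv_Aa'$ for $\tp(a/A)=\tp(a'/A)$. We write $p|A$ for restriction of the parameters and $p\rest v$ for restriction of the variables.

A model $M$ is \emph{saturated} if it realizes all types in $<\|M\|$ variables over its subsets of cardinality $<\|M\|$. For $\lambda=\lambda^{<\lambda}>|T|$ there is such a model of cardinality $\lambda$, unique up to isomorphism.
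\end{convention}

\begin{definition}
A good $D$ is \emph{independent} if there is a formula $\varphi(x,y)$ such that for every $\mu$ there are an indiscernible sequence $\langle a_i:i<\mu\rangle$ and a tuple $b$, together forming a $D$-set, for which $\varphi(a_i,b)$ holds iff $i$ is even. Otherwise $D$ is \emph{dependent}.
\end{definition}

\section{Averages and partitions}

\begin{hypothesis}\label{hyp}
Until the end of \S4A, $\theta$ and $\lambda$ are as in Theorem \ref{A}, $D$ is good and dependent, and $M,M'$ are saturated of cardinality $\lambda$. We say \emph{tiny} for ``of cardinality $<\theta$'' and \emph{small} for ``of cardinality $<\lambda$''.
\end{hypothesis}

We use the following facts on $\theta$; see \cite{Ka}. It is inaccessible, $\theta\to(\theta)^{<\omega}_\chi$ for $\chi<\theta$, and each $\theta$-complete filter extends to a $\theta$-complete ultrafilter. By Solovay \cite{So}, $\nu^{<\theta}=\nu$ for regular $\nu\ge\theta$, hence whenever $\cf(\nu)\ge\theta$. So
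\[
\kappa^{<\theta}<\lambda\qquad\text{for all }\kappa<\lambda .
\]

\subsection{Averages}

Let $W$ be a $\theta$-complete ultrafilter on $S$, and let $a_s$ ($s\in S$) be tuples of one tiny length. Then $\Av_W(a_s/C)$ is the set of formulas over $C$ which $a_s$ satisfies for $W$-most $s$. Over a tiny set there are $<\theta$ types of tuples of this length. So each restriction of the average to a tiny set is realized by $W$-most $a_s$. In particular the average is a type.

\begin{definition}
A type in a tiny tuple $x$ of variables is \emph{$\theta$-satisfiable} in a set $E$ of tuples if each of its restrictions to a tiny set of parameters is realized in $E$. For a set $A$ of elements, ``in $A$'' means ``in $A^x$''.
\end{definition}

By strong compactness, such a type is the average of a $\theta$-complete ultrafilter on $E$. Hence it has a global extension which is $\theta$-satisfiable in $E$. A type $p$ which is $\theta$-satisfiable in $A$ \emph{does not split} over $A$: if $a\equiv_Aa'$ are in its domain, then $\varphi(x,a)\in p\Leftrightarrow\varphi(x,a')\in p$.

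Dependence is used only through the next claim.

\begin{claim}\label{pairs}
There are no finite tuples $d$ and $a^0_i,a^1_i$ ($i<\theta$) such that for all $i$:
\begin{enumerate}
\item[(a)] $a_i^0$ and $a_i^1$ have the same type over $\bigcup\{a^0_ja^1_j:j\ne i\}$;
\item[(b)] $a_i^0\not\equiv_da_i^1$.
\end{enumerate}
\end{claim}

\begin{proof}
By the partition property we may assume that $\langle a_i^0a_i^1:i<\theta\rangle$ is indiscernible over $d$. Fix $\varphi$ with $\varphi(a^0_i,d)\wedge\neg\varphi(a_i^1,d)$. Being a $D$-set depends only on finite subsets, so the sequence can be stretched over $d$ to any length. By (a), the type of $\langle a_i^{\eta(i)}\rangle_i$ does not depend on the function $\eta$. Taking $\eta(i)=i\bmod 2$ shows that $D$ is independent.
\end{proof}

\subsection{Morley sequences}

A \emph{Morley sequence} of a global type $q$ over $M$ is a sequence $\bar w=\langle w_n:n<\omega\rangle$ such that $w_n$ realizes $q|Mw_{<n}$. A set of tuples is \emph{uniform over} $z$ if all its members have the same type over $z$.

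\begin{claim}\label{morley}
Let $q$ be a global type in a tiny tuple of variables, let $\bar w$ be a Morley sequence of $q$ over $M$, and let $A\subseteq M$.

\noindent 1) If $a_i$ is from $M$ and realizes $q|\bar wa_{<i}$ for each $i<\theta$, then $\langle a_i:i<\theta\rangle$ is indiscernible.

\noindent 2) For each tiny $A_0\subseteq A$ let $R(A_0)$ be some set of tuples from $A$ realizing $q|A_0\bar w$. Then for each tiny $z$, one of the sets $R(A_0)$ is uniform over $z$.

\noindent 3) At most one global extension of $q|A\bar w$ is $\theta$-satisfiable in $A$.
\end{claim}

\begin{proof}
1) We show by induction on $n$ that for all $m$ and all $i_1<\dots<i_n$,
\[
(a_{i_1},\dots,a_{i_n},w_{m-1},\dots,w_0)\equiv(w_{m+n-1},\dots,w_0).
\]
For $n=0$ this is trivial. For $n>0$, both $a_{i_n}$ and $w_m$ realize $q$ over $a_{i_1}\dots a_{i_{n-1}}w_{<m}$. So we may replace $a_{i_n}$ by $w_m$ and use the induction hypothesis. The case $m=0$ gives indiscernibility.

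2) Otherwise we can choose $a_i\in R(\bigcup_{j<i}a_j)$ for $i<\theta$, with $a_{i+1}\not\equiv_za_i$. This sequence is indiscernible by (1). For $\theta$ many $i$, the same finite set of coordinates and the same finite part of $z$ witness $a_{2i}\not\equiv_za_{2i+1}$. This contradicts \ref{pairs}.

3) Let $R(A_0)$ consist of all the realizations of $q|A_0\bar w$ in $A$. Given a tiny $z$, choose $A_0$ by (2). The restriction of any such extension to $A_0\bar wz$ is realized in $R(A_0)$. So its restriction to $z$ is the common type over $z$ of the members of $R(A_0)$.
\end{proof}

\subsection{The partition claim}

In this subsection $B\subseteq M$ is small, $P$ is a set of tuples from $B$ of one tiny length, and $V$ is a $\theta$-complete ultrafilter on $P$.

\begin{claim}\label{base}
There is a small family $\cX\subseteq V$ such that for each tiny $z$ from $\gC$ some $X\in\cX$ is uniform over $z$.
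\end{claim}

\begin{proof}
Let $q=\Av_V(b/\gC)$, with a Morley sequence $\bar w$ over $M$. For tiny $A_0\subseteq B$ let $R(A_0)$ be the set of $b\in P$ realizing $q|A_0\bar w$. These sets belong to $V$, and there are $<\lambda$ of them. Apply \ref{morley}(2).
\end{proof}

\begin{claim}\label{part}
Let $S\subseteq\lambda$ be unbounded, let $g_\alpha$ ($\alpha\in S$) be tuples from $M$ of one tiny length, and let $y_\gamma$ ($\gamma<\lambda$) be tiny tuples. Then there are $X\in V$ and unbounded sets $S'\subseteq S$ and $S''\subseteq\lambda$ such that for each $\gamma\in S''$ the set
\[
\{g_\alpha b:\alpha\in S'\cap\gamma,\ b\in X\}
\]
is uniform over $y_\gamma$.
\end{claim}

\begin{proof}
Let $W$ be a $\theta$-complete ultrafilter on $S$ containing the end segments. Let $q$ be the global average of $g_\alpha b$ along the $\theta$-complete ultrafilter ``for $W$-most $\alpha$, for $V$-most $b$''. Let $\bar w$ be a Morley sequence of $q$ over $M$, and let $\cX$ be as in \ref{base}.
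\begin{enumerate}
\item[$(*)$] For each tiny $A_0\subseteq M$ there are an unbounded $S(A_0)\subseteq S$ and $X(A_0)\in\cX$ such that $g_\alpha b$ realizes $q|A_0\bar w$ whenever $\alpha\in S(A_0)$ and $b\in X(A_0)$.
\end{enumerate}
[Why? For $W$-most $\alpha$, the tuple $g_\alpha b$ realizes this type for $V$-most $b$. For such $\alpha$ take a member of $\cX$ which is uniform over $g_\alpha A_0\bar w$. Then every $b$ in it will do. As $|\cX|<\lambda=\cf(\lambda)$, one member serves for unboundedly many $\alpha$.]

For $\gamma<\lambda$ let $A^\gamma=B\cup\bigcup\{g_\alpha:\alpha\in S\cap\gamma\}$. Apply \ref{morley}(2) to $A^\gamma$, $y_\gamma$ and the sets
\[
R_\gamma(A_0)=\{g_\alpha b:\alpha\in S(A_0)\cap\gamma,\ b\in X(A_0)\}.
\]
We get a tiny $A_0^\gamma\subseteq A^\gamma$ with $R_\gamma(A_0^\gamma)$ uniform over $y_\gamma$. If $\cf(\gamma)=\theta$ then $A_0^\gamma\subseteq A^\beta$ for some $\beta<\gamma$. Each $A^\beta$ has $<\lambda$ tiny subsets. So by Fodor's lemma $A_0^\gamma$ has a constant value $A_0$ on a stationary set $S''$. Let $S'=S(A_0)$ and $X=X(A_0)$.
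\end{proof}

\section{Solving one type}

In this section $d$ is a finite tuple from $\gC$.

\subsection{Decomposition}

\begin{definition}\label{control}
1) A tiny tuple $c$ is \emph{based on} a non-empty small $B\subseteq M$ if the type over $M$ of each finite subtuple of $c$ is $\theta$-satisfiable in $B$.

\noindent 2) Given $c$ and $d$, a tuple $e$ \emph{controls} a set $A$ if $d'\equiv_{ce}d$ implies $d'\equiv_{cA}d$, for all $d'$ in $\gC$.
\end{definition}

By applying automorphisms over $ce$, we see that $e$ controls $A$ iff
\[
a'\equiv_{ce}a\ \Rightarrow\ a'\equiv_{cd}a\qquad\text{for all finite $a$ from $A$ and $a'$ from $\gC$.}
\]
Also, if $e$ controls $g$ and $g$ controls $A$, then $e$ controls $A$.

\begin{claim}\label{dec}
There is a tiny $c$, based on some small $B\subseteq M$, such that each small $A\subseteq M$ is controlled by a tiny tuple from $M$.
\end{claim}

\begin{proof}
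We try to choose finite tuples $a_i^0,a_i^1$ by induction on $i<\theta$. Writing $c_i=\langle a^0_ja^1_j:j<i\rangle$, we require:
\begin{enumerate}
\item[$\boxplus$(a)] $\tp(a_i^0a_i^1/Mc_i)$ is $\theta$-satisfiable in some small $A_i\subseteq M$;
\item[(b)] $a_i^0\equiv_{Mc_i}a_i^1$;
\item[(c)] $a_i^0\not\equiv_{c_id}a_i^1$.
\end{enumerate}
\begin{enumerate}
\item[$(*)_1$] We are stuck at some $i<\theta$.
\end{enumerate}
[Why? Suppose not. The types in (a) do not split over $M$. So by (b) and induction on $j>i$, the tuples $a_i^0,a_i^1$ have the same type over $M$ together with all the pairs of index $\le j$ other than the $i$-th. By Fodor's lemma, one finite part $z$ of $c_i$ witnesses (c) for $\theta$ many $i$. These pairs and the tuple $dz$ contradict \ref{pairs}.]

Let $c=c_i$ for this $i$, and let $B\supseteq\bigcup_{j<i}A_j$ be small and non-empty. Then $c$ is based on $B$. Indeed, given finitely many of the pairs and a tiny subset of $M$, we replace the pairs by tuples from $B$ one at a time, from the last to the first. Each replacement preserves the type over the tiny set, the earlier pairs and the replacements already made.
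\begin{enumerate}
\item[$(*)_2$] Each small $A\subseteq M$ is controlled by a tiny tuple from $M$.
\end{enumerate}
[Why? Otherwise for each tiny $e\subseteq M$ there are a finite $a_e$ from $A$ and $a'_e\equiv_{ce}a_e$ with $a'_e\not\equiv_{cd}a_e$. Let $W$ be a $\theta$-complete ultrafilter on the set of tiny subsets of $M$ which contains $\{e:m\in e\}$ for each $m\in M$. The length of $a_e$ is constant on a member of $W$. Let $aa^0$ realize $\Av_W(a_ea'_e/Mcd)$. Then $a^0\equiv_{Mc}a$ and, as $cd$ is tiny, $a^0\not\equiv_{cd}a$. Let $a^1$ realize $\Av_W(a_e/Mcda^0)$, so that $a^1\equiv_{Mcd}a$. Both $\tp(a^0/Mc)$ and $\tp(a^1/Mca^0)$ are $\theta$-satisfiable in $A$, hence so is $\tp(a^0a^1/Mc)$. Thus $(a^0,a^1)$ continues the induction, a contradiction.]
\end{proof}

The type over $M$ of the whole tuple $c$ need not be $\theta$-satisfiable in $B$. The following substitute is enough.

\begin{observation}\label{box}
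Let $c$ be based on $B$. Let $P=\prod_uB^u$, where $u$ ranges over the finite sets of coordinates of $c$, and view $b=\langle b_u\rangle_u\in P$ as a tiny tuple. There is a $\theta$-complete ultrafilter $V$ on $P$ such that $\tp(c\rest u/M)=\Av_V(b_u/M)$ for all $u$.
\end{observation}

\begin{proof}
Choose a $\theta$-complete ultrafilter $V_u$ on $B^u$ with average $\tp(c\rest u/M)$. The sets $\prod_uX_u$ with $X_u\in V_u$ generate a proper $\theta$-complete filter. Extend it.
\end{proof}

\subsection{Rules and solvers}

\begin{definition}\label{rule}
1) Let $\bar m=\langle m_i:i<\kappa\rangle$, with $\kappa<\lambda$, list a set $B\subseteq M$ without repetition. Let $c$ be based on $B$. Let $r(x,z,y)$ be a type over $\emptyset$, where $x$ and $z$ are indexed by ordinals $<\theta$, $z$ has the length of $c$, and $y$ is finite. The \emph{rule} given by these data is the set $\Gamma$ of pairs $(\tp(a,e,\bar m),t)$ such that $a$ is a finite tuple from $M$, $e\in M^x$, $t$ is a type over $\emptyset$ in finitely many variables, and
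\[
\tp(e,c,d')=r\ \Rightarrow\ \tp(a,d')=t\qquad\text{for all $d'$ in $\gC$.}
\]
A \emph{rule} is any set obtained in this way, from any saturated model of cardinality $\lambda$.

\noindent 2) Let $\Gamma$ be a rule and let $\bar m$ be a tuple from $M$. Relative to $(\Gamma,\bar m,d)$, a tuple $e\in M^x$ is \emph{correct} if for all finite $a$ from $M$ and all $t$,
\[
(\tp(a,e,\bar m),t)\in\Gamma\ \Rightarrow\ t=\tp(a,d).
\]
It \emph{solves} $A\subseteq M$ if it is correct and $(\tp(a,e,\bar m),\tp(a,d))\in\Gamma$ for all finite $a$ from $A$.
\end{definition}

\begin{claim}\label{rules}
1) There are at most $\lambda$ rules.

\noindent 2) Let $\Gamma$ be given by $\bar m,c,r$. If $e\in M^x$ controls $A\subseteq M$ and $\tp(e,c,d)=r$, then $e$ solves $A$.
\end{claim}

\begin{proof}
1) Take $P,V$ from \ref{box} and $\cX$ from \ref{base}, and identify $B$ with $\kappa$ through $\bar m$. Then $\tp(a,e,c)$ can be computed from $\cX$ and $\tp(a,e,\bar m)$: choose $X\in\cX$ uniform over $ae$, and note that $\tp(a,e,c\rest u)=\tp(a,e,b_u)$ for $b\in X$. By saturation, every type extending $\tp(\bar m)$ in the appropriate variables occurs as some $\tp(a,e,\bar m)$. So $\Gamma$ is determined by $\kappa$, $\tp(\bar m)$, $r$ and $\cX$. The sets $P$ and $\cX$ are small and $\lambda^{<\lambda}=\lambda$, so there are at most $\lambda$ choices.

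2) Let $(\tp(a,e,\bar m),t)\in\Gamma$, as witnessed by $a_1,e_1$. Since $\tp(c/M)$ does not split over $B$, we have $a_1e_1\equiv_cae$. Choose $d'$ with $a_1e_1d'\equiv_caed$. Then $\tp(e_1,c,d')=r$, so $t=\tp(a_1,d')=\tp(a,d)$. Thus $e$ is correct. If $a$ is from $A$ and $\tp(e,c,d')=r$, then $d'\equiv_{ce}d$, and so $\tp(a,d')=\tp(a,d)$.
\end{proof}

\begin{definition}\label{solver}
A \emph{solver} for $d$ over $M$ is a triple $(\Gamma,\bar m,p)$, where $\Gamma$ is a rule, $\bar m$ is a tuple from $M$ and $p(x)$ is a global type, with the following property. For each small $A\subseteq M$ there is $E_A\subseteq M^x$ such that:
\begin{enumerate}
\item[(a)] $p$ is $\theta$-satisfiable in $E_A$;
\item[(b)] for each small $E\subseteq E_A$ there is a small $C\subseteq M$ such that any $e\in M^x$ for which $\tp(e/C)$ is $\theta$-satisfiable in $E$ solves $A$.
\end{enumerate}
\end{definition}

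The point of (b) is that solving $A$, which refers to $d$ and to all of $M$, is guaranteed by a type over a small subset of $M$.

\begin{theorem}[The solver theorem]\label{solvers}
Every finite $d$ has a solver over $M$.
\end{theorem}

\begin{proof}
Take $c,B$ from \ref{dec} and $P,V$ from \ref{box}, and let $\bar m$ list $B$. Write $M$ as an increasing union of small sets $A_\alpha$ ($\alpha<\lambda$).

\smallskip\noindent\underline{Stage A}: three sequences of tiny tuples from $M$.

Choose $g_\alpha$ controlling $A_\alpha$. After passing to a subsequence and renumbering, all $g_\alpha$ have the same length. Next choose $e_\delta$ controlling $\bigcup_{\alpha<\delta}g_\alpha$, for $\delta<\lambda$. Apply \ref{part} to these two sequences. There are at most $\theta$ types over $\emptyset$ of tuples indexed by ordinals $<\theta$. So after thinning out we have unbounded $S_0,S_1\subseteq\lambda$, a set $X_0\in V$ and types $t_0,r$ such that:
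\begin{enumerate}
\item[$\boxplus_1$] $\tp(g_\alpha,b,e_\delta)=t_0$ when $\delta\in S_1$, $\alpha\in S_0\cap\delta$ and $b\in X_0$;
\item[$\boxplus_2$] $\tp(e_\delta,c,d)=r$ when $\delta\in S_1$.
\end{enumerate}
Lastly choose $y_\gamma$ controlling $\bigcup_{\delta<\gamma}e_\delta$, for $\gamma<\lambda$. Apply \ref{part} to $\langle e_\delta:\delta\in S_1\rangle$ and the $y_\gamma$. We get $X_1\in V$ and unbounded $S_2\subseteq S_1$ and $S_3\subseteq\lambda$ such that:
\begin{enumerate}
\item[$\boxplus_3$] for $\gamma\in S_3$, the set $\{e_\delta b:\delta\in S_2\cap\gamma,\ b\in X_1\}$ is uniform over $y_\gamma$.
\end{enumerate}

\smallskip\noindent\underline{Stage B}: the solver.

Let $\Gamma$ be the rule given by $\bar m,c,r$. Let $p$ be the global average of the $e_\delta$ along a $\theta$-complete ultrafilter on $S_2$ containing the end segments. Given a small $A$, choose $\alpha\in S_0$ with $A\subseteq A_\alpha$ and let
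\[
E_A=\{e_\delta:\alpha<\delta\in S_2\}.
\]
Clause \ref{solver}(a) is clear. Given a small $E\subseteq E_A$, choose $\gamma\in S_3$ such that $Z=S_2\cap(\alpha,\gamma)$ is non-empty and $E\subseteq\{e_\delta:\delta\in Z\}$. Let $C=B\cup g_\alpha\cup y_\gamma$. Assume that $e\in M^x$ and that $\tp(e/C)$ is $\theta$-satisfiable in $E$. Fix $\delta\in Z$.
\begin{enumerate}
\item[$(*)_1$] $e\equiv_{cg_\alpha}e_\delta$ and $e\equiv_{cy_\gamma}e_\delta$.
\end{enumerate}
[Why? For each $b\in X_0$, the type of $e$ over the tiny set $g_\alpha b$ is realized in $E$. So by $\boxplus_1$ we have $\tp(g_\alpha,b,e)=t_0=\tp(g_\alpha,b,e_\delta)$. Let $u$ be a finite set of coordinates of $c$. For $V$-most $b$, the tuples $b_u$ and $c\rest u$ have the same type over the tiny subset $g_\alpha ee_\delta$ of $M$. Taking such a $b$ in $X_0$ gives $\tp(g_\alpha,c\rest u,e)=\tp(g_\alpha,c\rest u,e_\delta)$. The second assertion follows in the same way from $\boxplus_3$.]
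\begin{enumerate}
\item[$(*)_2$] $e\equiv_{cd}e_\delta$, so $\tp(e,c,d)=r$.
\end{enumerate}
[Why? By $(*)_1$, since $y_\gamma$ controls $e_\delta$.]
\begin{enumerate}
\item[$(*)_3$] $e$ controls $g_\alpha$, hence it controls $A$.
\end{enumerate}
[Why? Let $d'\equiv_{ce}d$. By $(*)_1$, some automorphism $\sigma$ fixes $cg_\alpha$ and takes $e$ to $e_\delta$. Using $(*)_2$ we get
\[
\sigma(d')e_\delta\equiv_cd'e\equiv_cde\equiv_cde_\delta .
\]
Since $e_\delta$ controls $g_\alpha$, it follows that $d\equiv_{cg_\alpha}\sigma(d')\equiv_{cg_\alpha}d'$.]

By $(*)_2$, $(*)_3$ and \ref{rules}(2), $e$ solves $A$.
\end{proof}

\section{Resolutions}

\subsection{Density and unions}

\begin{definition}\label{res}
1) A \emph{resolution} $\bx$ over $M$ consists of:
\begin{enumerate}
\item[(a)] a tuple $\bar d=\langle d_i:i\in I\rangle$ from $\gC$, where $I\subseteq\lambda$ is small;
\item[(b)] a global type $q$ in variables indexed by a small $J\subseteq\lambda$, such that $q\rest v$ is $\theta$-satisfiable in $M$ for each finite $v\subseteq J$;
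\item[(c)] a map $\iota:\omega\times J\to I$ such that the tuples $w_n=\langle d_{\iota(n,j)}:j\in J\rangle$ form a Morley sequence $\bar w$ of $q$ over $M$;
\item[(d)] for each non-empty finite $u\subseteq I$: a rule $\Gamma_u$, a sequence $\rho_u$ from $I$ and a tiny sequence $\xi_u$ from $J$ without repetition, such that $(\Gamma_u,\bar d\circ\rho_u,q\rest\xi_u)$ is a solver for $\bar d\rest u$ over $M$.
\end{enumerate}

\noindent 2) The \emph{shape} of $\bx$ is $(I,J,\iota,\langle\Gamma_u,\rho_u,\xi_u\rangle_u,\tp(\bar d))$.

\noindent 3) For resolutions over $M$, we write $\bx\le\by$ if $I_\bx\subseteq I_\by$, $J_\bx\subseteq J_\by$, and $\bar d$, $\iota$ and $\langle\Gamma_u,\rho_u,\xi_u\rangle_u$ of $\by$ extend those of $\bx$.
\end{definition}

\begin{observation}\label{easy}
1) There are at most $\lambda$ shapes.

\noindent 2) An automorphism $\sigma$ of $\gC$ takes a resolution over $M$ to a resolution over $\sigma(M)$ of the same shape.

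\noindent 3) The type $q$ is determined by $M$ and $\bar w$. So a resolution over $M$ is determined by its shape and $\bar d$, and $\bx\le\by$ implies $q_\bx=q_\by\rest J_\bx$.

\noindent 4) The union of an increasing chain of $<\lambda$ resolutions over $M$ is a resolution. Its shape depends only on the shapes in the chain.
\end{observation}

\begin{proof}
Part (1) holds by \ref{rules}(1), and (2) is clear. For (3), $\bar w$ determines $q|M\bar w$; apply \ref{morley}(3) with $A=M$ to each $q\rest v$ with $v$ finite. Part (4) follows from (3), since each demand in \ref{res}(1) concerns finitely many indices at a time.
\end{proof}

\begin{claim}\label{dense}
For each resolution $\bx$ over $M$ and each small $A\subseteq\gC$ there is $\by\ge\bx$ with $A\subseteq\Rang(\bar d_\by)$.
\end{claim}

\begin{proof}
Let $q$ be as in \ref{res}(1)(b), and let $p$ be a global type which is $\theta$-satisfiable in $M$. Define their product as follows. For $C\supseteq M$, let $f$ realize $q|C$, let $e$ realize $p|Cf$, and take $\tp(fe/C)$. As $p$ does not split over $M$, this defines a global type. It again satisfies \ref{res}(1)(b): over a tiny set, first replace $e$ and then a given finite part of $f$ by tuples from $M$. Clause (b) is also preserved by increasing unions.

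Now append $A$ to $\bar d$. For each non-empty finite set $u$ of indices not yet treated, choose a solver $(\Gamma_u,\bar m_u,p_u)$ for $\bar d\rest u$ by \ref{solvers}. Append all the $\bar m_u$ to $\bar d$. Multiply $q$ successively by all the $p_u$, in new variables, and call the result $q^+$. A Morley sequence of $q^+$ over $M$ restricts to one of $q$, which by non-splitting has the same type over $M$ as $\bar w$. So $\bar w$ extends to a Morley sequence of $q^+$ over $M$. Append its new elements to $\bar d$.

This creates new finite sets of indices. Repeat the previous paragraph $\omega$ times and take the union.
\end{proof}

Note that there is a resolution with $I=J=\emptyset$.

\subsection{Uniqueness}

\begin{claim}\label{approx}
Let $\bx$ be a resolution over $M$ and let $A\subseteq M$ be small. There is $f\in M^J$ such that $f\equiv_Aw_0$ and, for each $u$, the tuple $f\circ\xi_u$ solves $A$ relative to $(\Gamma_u,\bar d\circ\rho_u,\bar d\rest u)$.
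\end{claim}

\begin{proof}
By a \emph{task} we mean one of the following pairs $(v,E)$: the pair $(v,M^v)$ for a finite $v\subseteq J$, or the pair $(\xi_u,E_u)$, where $E_u$ is the set $E_A$ of the $u$-th solver. There are $<\lambda$ tasks. For each task, $q\rest v$ is $\theta$-satisfiable in $E$, and the tiny sequence $\bar w_v=\langle w_n\rest v:n<\omega\rangle$ is a Morley sequence of $q\rest v$ over $M$.

A small set has $<\lambda$ tiny subsets. So by closing off in $\theta$ steps we find a small $A^+$, with $A\subseteq A^+\subseteq M$, such that
\begin{enumerate}
\item[$(*)_1$] for each task $(v,E)$, the type $(q\rest v)|A^+\bar w_v$ is $\theta$-satisfiable in $E\cap(A^+)^v$.
\end{enumerate}
Let $q_{v,E}$ be a global extension of this type which is $\theta$-satisfiable in $E\cap(A^+)^v$.
\begin{enumerate}
\item[$(*)_2$] All the $q_{v,E}$ are restrictions of one global type $q'$ in the variables $J$.
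\end{enumerate}
[Why? If $v_0\subseteq v$ is finite, then $q_{v,E}\rest v_0$ extends $(q\rest v_0)|A^+\bar w_{v_0}$ and is $\theta$-satisfiable in $A^+$. By \ref{morley}(3) it depends only on $v_0$. So the union of the $q_{v,E}$ is complete, and all its finite restrictions are realized in $\gC$.]

The set $E_u\cap(A^+)^{\xi_u}$ is small. Let $C_u$ be given for it by \ref{solver}(b). By saturation, some $f\in M^J$ realizes $q'$ over $A\cup\bigcup_uC_u$. Since $q'|A=q|A=\tp(w_0/A)$, this $f$ is as required.
\end{proof}

\begin{theorem}[The uniqueness theorem]\label{unique}
If resolutions $\bx$ over $M$ and $\bx'$ over $M'$ have the same shape, then some automorphism of $\gC$ takes $M$ onto $M'$ and $\bar d$ to $\bar d'$.
\end{theorem}

\begin{proof}
Let $\mathscr G$ be the family of small partial maps $g$ from $M$ to $M'$ such that $g\cup(\bar d\mapsto\bar d')$ is elementary and $g(\bar d\circ\rho_u)=\bar d'\circ\rho_u$ for all $u$. It is non-empty, as $\bar d\equiv\bar d'$. It is closed under unions of chains of length $<\lambda$. By symmetry it suffices to show that for $g\in\mathscr G$ and $a\in M$, some extension of $g$ in $\mathscr G$ is defined at $a$.

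Let $A=\Dom(g)\cup\{a\}$. Take $f$ from \ref{approx} for $(\bx,A)$, and $f'$ for $(\bx',\Rang(g))$. We know that $g\cup(w_0\mapsto w'_0)$ is elementary, that $f\equiv_{\Dom(g)}w_0$, and that $f'\equiv_{\Rang(g)}w_0'$. Hence $g\cup(f\mapsto f')$ is elementary. By the saturation of $M'$ it extends to an elementary map $h$ with $h(a)\in M'$.

Let $z$ be a finite tuple from $A$ and let $u\subseteq I$ be finite and non-empty. As $f\circ\xi_u$ solves $A$,
\[
\bigl(\tp(z,f\circ\xi_u,\bar d\circ\rho_u),\ \tp(z,\bar d\rest u)\bigr)\in\Gamma_u .
\]
The first entry equals $\tp(h(z),f'\circ\xi_u,\bar d'\circ\rho_u)$. As $f'\circ\xi_u$ is correct, we conclude that $\tp(h(z),\bar d'\rest u)=\tp(z,\bar d\rest u)$. So $h\rest A\in\mathscr G$.
\end{proof}

\section{Recounting and generic pairs}

\subsection{The structure side}

\begin{theorem}\label{recount}
$\Rec_\lambda(D)$ holds.
\end{theorem}

\begin{proof}
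Let $p$ be a type over $M$ in $\kappa<\lambda$ variables. By \ref{dense} there are a resolution over $M$ and a map $\zeta:\kappa\to I$ such that $\bar d\circ\zeta$ realizes $p$. By \ref{unique}, the shape and $\zeta$ determine $p$ up to conjugacy. There are at most $\lambda$ choices for them.
\end{proof}

\begin{theorem}\label{gp}
If $2^\lambda=\lambda^+$ then $\GP_\lambda(D)$ holds.
\end{theorem}

\begin{proof}
A resolution is \emph{inside} a model $N$ if its tuple $\bar d$ is from $N$. Call a model $N\supseteq M$ of cardinality $\lambda$ \emph{rich over} $M$ if for each resolution $\bx$ over $M$ inside $N$:
\begin{enumerate}
\item[(a)] each $a\in N$ occurs in $\bar d_\by$ for some $\by\ge\bx$ inside $N$;
\item[(b)] for each $\by\ge\bx$ there is $\by'\ge\bx$ inside $N$ of the same shape as $\by$.
\end{enumerate}
\begin{enumerate}
\item[$(*)_1$] If $N$ is rich over $M$ and $N'$ is rich over $M'$, then $(N,M)\cong(N',M')$.
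\end{enumerate}
[Why? Consider pairs $(\bx,\bx')$ of resolutions of the same shape, over $M$ inside $N$ and over $M'$ inside $N'$ respectively. The empty resolutions form such a pair. By \ref{easy}(4) we may take unions of chains of length $<\lambda$ of such pairs.

Given $(\bx,\bx')$ and $a\in N$, take $\by$ from (a) and an automorphism $\sigma$ from \ref{unique}. Then $\sigma(\by)\ge\bx'$. So by (b) some $\by'\ge\bx'$ inside $N'$ has the shape of $\by$. The same works for $a\in N'$. After $\lambda$ steps, the union of the maps $\bar d\mapsto\bar d'$ is an isomorphism from $N$ onto $N'$. By \ref{unique}, at each stage $d_i\in M$ iff $d'_i\in M'$.]

Let $\langle M_\alpha:\alpha<\lambda^+\rangle$ be as in \ref{tests}(2), with union $M_*$. There are at most $\lambda$ types in $<\lambda$ variables over small subsets of a given $M_\alpha$, and all are realized in $M_*$. So for some club $E_*$, the model $M_\alpha$ is saturated whenever $\alpha\in E_*$ has cofinality $\lambda$.
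\begin{enumerate}
\item[$(*)_2$] For such $\alpha$ there is a club $E_\alpha\subseteq\lambda^+\setminus\alpha$ such that $M_\beta$ is rich over $M_\alpha$ whenever $\beta\in E_\alpha$ has cofinality $\lambda$.
\end{enumerate}
[Why? For $\gamma\ge\alpha$ there are at most $\lambda$ resolutions over $M_\alpha$ inside $M_\gamma$, by \ref{easy}. They give at most $\lambda$ instances of (a) with $a\in M_\gamma$ and, counting shapes, at most $\lambda$ instances of (b). Each instance has a witness in $\gC$, by \ref{dense} in the case of (a). As $M_*$ is saturated of cardinality $\lambda^+$, an automorphism over $M_\gamma$ moves the witness inside $M_*$. Let $E_\alpha$ consist of the closure points. If $\cf(\beta)=\lambda$, then each resolution inside $M_\beta$ is inside some $M_\gamma$ with $\gamma<\beta$.]

Intersect $E_*$ with the diagonal intersection of the $E_\alpha$, and apply $(*)_1$.
\end{proof}

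This proves Theorem \ref{A}(1).

\subsection{The converse}

The first claim needs neither dependence nor large cardinals.

\begin{claim}\label{gprec}
If $D$ is good, $\lambda=\lambda^{<\lambda}>|T|$ and $2^\lambda=\lambda^+$, then $\GP_\lambda(D)$ implies $\Rec_\lambda(D)$.
\end{claim}

\begin{proof}
There is a saturated model of cardinality $\lambda^+$, so there is a chain as in \ref{tests}(2). Let $E$ be the club, and fix $\alpha\in E$ of cofinality $\lambda$ with $M_\alpha$ saturated. For $\beta>\alpha$ in $E$ of cofinality $\lambda$, let $K_\beta$ be the set of conjugacy classes of the types over $M_\alpha$ of $\kappa$-tuples from $M_\beta$. Then $|K_\beta|\le\lambda$. The isomorphisms of pairs show that $K_\beta$ does not depend on $\beta$. Every type over $M_\alpha$ in $\kappa$ variables is realized in some $M_\beta$.
\end{proof}

The next claim adapts an observation of \cite[\S1A]{Sh950}. Together with \ref{gprec} it proves Theorem \ref{A}(2).

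\begin{claim}
Let $\theta$ and $\lambda=\nu^+$ be as in Theorem \ref{A}, let $D$ be good and independent, and let $M$ be saturated of cardinality $\lambda$. There are $2^\lambda$ pairwise non-conjugate types over $M$ in some finite tuple of variables.
\end{claim}

\begin{proof}
Here $2^\nu=\lambda$ and $\nu^{<\theta}=\nu$. Let $\varphi$ and $\langle a_i:i<\nu\rangle$ witness independence, with the $a_i$ from $M$. For each $\eta:\nu\to2$ the map $a_{2i+\eta(i)}\mapsto a_i$ is elementary. So each subset of $\nu$ has the form $\{i:\varphi(a_i,b)\}$ with $b$ from $M$. Hence distinct $\theta$-complete ultrafilters $W$ on $\nu$ give distinct types $p_W=\Av_W(a_i/M)$.

As $\nu^{<\theta}=\nu$, there is a family of $\lambda$ subsets of $\nu$ such that any $<\theta$ of them are independent (Hausdorff). By strong compactness there are therefore $2^\lambda$ such ultrafilters $W$. For an automorphism $\sigma$ of $M$ we have $\sigma(p_W)=\Av_W(\sigma(a_i)/M)$. So each $p_W$ has at most $\lambda^\nu=\lambda$ conjugates.
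\end{proof}

\section{A dependent diagram with many types}

This section does not use \S1--\S3. Fix a non-principal ultrafilter $U$ on $\omega$. For a linear order $L$ and $u,u'\in L^\omega$, write $u\le_Uu'$ if $\{n:u(n)\le u'(n)\}\in U$, and similarly for $<_U$ and $=_U$.

\subsection{The diagram}

\begin{definition}\label{K}
Let $\mathbf K$ be the class of structures divided by unary predicates into three possibly empty parts $L,G,X$, with:
\begin{enumerate}
\item[(a)] linear orders $<$ on $L$ and $\prec$ on $G$, and maps $\pi_n:G\to L$ for $n<\omega$;
\item[(b)] a symmetric map $v$ from pairs of distinct points of $X$ to $G$, satisfying $v(x,z)\succeq\min\{v(x,y),v(y,z)\}$;
\item[(c)] the demand that $\gamma\prec\gamma'$ implies $\pi(\gamma)\le_U\pi(\gamma')$, where $\pi(\gamma)=\langle\pi_n(\gamma):n<\omega\rangle$.
\end{enumerate}
Formally, the functions return their first argument outside their intended domains. In calculations we let $v(x,x)=\infty$.
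\end{definition}

Only (c) is not first order; it says that certain types of pairs are omitted. By (b), the minimum of the three values of a triangle is attained at least twice.

\begin{claim}\label{amalg}
$\mathbf K$ has the amalgamation property, also over the empty structure.
\end{claim}

\begin{proof}
Let $A_0\subseteq A_1,A_2$ be in $\mathbf K$. First amalgamate the orders $L$ disjointly over $L^{A_0}$. Next take the disjoint union of the parts $G$ over $G^{A_0}$. Order elements in different $=_U$-classes by $<_U$, and inside each $=_U$-class amalgamate the given linear orders. This satisfies (c), and it extends both given orders.

It remains to embed $X^{A_2}$ over $X^{A_0}$ into an extension of $X^{A_1}$, using only values in $G$. We do this one point at a time. So let $Y\subseteq Z$ and $Y\cup\{b\}$ be spaces satisfying (b), where $b\notin Y$. We seek $b'$, in $Z$ or in an extension, with $v(b',y)=v(b,y)$ for all $y\in Y$. We may assume $Y\ne\emptyset$ and that no point of $Z$ will do.

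If the values $v(b,y)$ have a maximum $v(b,y_0)$, let
\[
v(b',z)=\min\{v(b,y_0),v(y_0,z)\}.
\]
Otherwise, for $z\in Z$ choose $y_0\in Y$ with $v(z,y_0)\ne v(b,y_0)$. For all $y\in Y$ with $v(b,y)\succ v(b,y_0)$ we have $v(y,y_0)=v(b,y_0)$, and so $v(y,z)=\min\{v(z,y_0),v(b,y_0)\}$. Let $v(b',z)$ be this eventual value. Then (b) holds, because on any finite subset of $Z$ the point $b'$ has the same values as some $y\in Y$. In both cases $v(b',y)=v(b,y)$ for $y\in Y$.
\end{proof}

The class $\mathbf K$ is closed under substructures and unions of chains, and it has arbitrarily large members. So for each uncountable $\kappa$ the usual chain construction gives $\gC\in\mathbf K$ with two properties. Each extension in $\mathbf K$, of cardinality $\le\kappa$, of a substructure of $\gC$ embeds into $\gC$ over that substructure. Each isomorphism between substructures of cardinality $\le\kappa$ extends to an automorphism. Any two such structures are back-and-forth equivalent. Let $T$ be their theory and let $D$ be their finite diagram.

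\begin{claim}\label{nip}
$D$ is good and $T$ is dependent. Hence $D$ is dependent.
\end{claim}

\begin{proof}
Members of $D$ are determined by their quantifier free parts, and each $D$-set generates a member of $\mathbf K$. So $D$ is good.
\begin{enumerate}
\item[$(*)_1$] $T$ eliminates quantifiers.
\end{enumerate}
[Why? Let $\gC_n$ be the reduct of $\gC$ omitting the $\pi_k$ for $k>n$. It is uniformly locally finite in a finite vocabulary. So it suffices to show that the isomorphisms between its finite substructures form a back-and-forth system. A finite extension can be built by adding single elements, first to $L$, then to $G$, then to $X$. So let $A\subseteq\gC_n$ be finite, and consider a one-element extension satisfying (a) and (b). We show that it is realized in $\gC_n$.

Let $\hat A$ be the substructure of $\gC$ generated by $A$; it differs from $A$ only in $L$. A new element of $L$ or $X$ can clearly be added to $\hat A$ within $\mathbf K$. For a new $\gamma\in G$, the values $\pi_k(\gamma)$ are prescribed only for $k\le n$. Copy the others from a $\prec$-neighbour of $\gamma$ in $A$, or choose them arbitrarily if there is none. Then (c) holds.]

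Now let $\langle a_i:i<\omega\rangle$ be an indiscernible sequence and let $b$ be a tuple, in any model of $T$. By $(*)_1$ it suffices to show that each atomic $\varphi(a_i,b)$ has an eventually constant truth value. Call a sequence $\langle c_i:0<i<\omega\rangle$ \emph{internal} if for some term $t$ we have $c_i=t(a_j,a_i,a_k)$ whenever $j<i<k$.
\begin{enumerate}
\item[$(*)_2$] For each term $t$, the sequence $t(a_i,b)$ eventually agrees with a constant sequence or with an internal one.
\end{enumerate}
[Why? Applying $\pi_n$ preserves this property. So the only case to check is $v(x_i,y)$, where the $x_i$ are distinct points forming one coordinate of the $a_i$, and $y$ is from $b$. Write $v_{ij}=v(x_i,x_j)$. The pattern $v_{ij}=v_{jk}\prec v_{ik}$ for $i<j<k$ is impossible, since for $l>k$ it would give $v_{ik}=v_{kl}=v_{jk}$. Three patterns remain.

If $v_{ij}=v_{ik}\prec v_{jk}$, then $\gamma_i=v_{ij}$ is internal. Either $v(x_i,y)=\gamma_i$ for all $i$, or this fails for some $i$, and then $v(x_j,y)=\min\{\gamma_i,v(x_i,y)\}$ for all $j>i$. The same argument applies if all $v_{ij}$ are equal.

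If $v_{ik}=v_{jk}\prec v_{ij}$, then $\gamma_k=v_{0k}$ is internal and strictly decreasing. If some $\gamma_k\prec v(x_0,y)$, then $v(x_j,y)=\gamma_j$ for all $j\ge k$. If not, then $v(x_j,y)=v(x_0,y)$ for all $j$.]

By indiscernibility, the comparison of the $i$-th terms of two internal sequences does not depend on $i$. An internal sequence is constant or one-to-one, and in $L$ and $G$ it is monotone. So its comparison with a constant is eventually constant. With $(*)_2$ this finishes the proof.
\end{proof}

\subsection{Coding stationary sets}

From now on $\lambda=\lambda^{<\lambda}>\aleph_0$, and $E$ and $\langle C_\delta\rangle$ witness $\boxtimes_\lambda$. No member of $E$ lies in any $\acc(C_\delta)$, so we may assume that $C_\delta$ has order type $\omega$ for $\delta\in E$. Let $M$ be saturated of cardinality $\lambda$, with parts $L,G,X$. By saturation, each cut of a subset of $L$ of cardinality $<\lambda$ is filled in $L$, and $\pi$ maps $G$ onto $L^\omega$.

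\begin{claim}\label{segments}
There are $\le_U$-downward closed sets $I_S\subseteq L^\omega$, for $S\subseteq E$, such that:
\begin{enumerate}
\item[(a)] $I_S$ has a $<_U$-increasing cofinal sequence of length $\lambda$;
\item[(b)] if an automorphism of $L$, acting coordinatewise, takes $I_S$ onto $I_{S'}$, then $S\mathbin\triangle S'$ is not stationary.
\end{enumerate}
\end{claim}

\begin{proof}
\underline{Stage A}: the construction.

Fix $S$. By induction on $\delta<\lambda$ we choose an increasing continuous sequence of sets $L_\delta\subseteq L$ of cardinality $<\lambda$, with union $L$. We also choose non-empty initial segments $t_\delta(n)$ of $L_\delta$, for $n<\omega$. We require:
\begin{enumerate}
\item[$\boxplus$] if $\alpha<\delta$, then $t_\delta(n)\cap L_\alpha=t_\alpha(n)$ for all but finitely many $n$; if $\delta$ is a limit and $\alpha\in\acc(C_\delta)$, this holds for all $n$.
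\end{enumerate}
Call an initial segment of $L_\delta$ \emph{marked} if it is the downward closure in $L_\delta$ of one of its points, or of some $t_\beta(n)$ with $\beta\le\delta$. There are $<\lambda$ marked segments.

Let $L_0$ be a singleton and let $t_0(n)=L_0$.

At stage $\delta+1$, for each marked $J\subseteq L_\delta$ choose $l_{\delta,J}\in L$ strictly above $J$ and strictly below $L_\delta\setminus J$. Form $L_{\delta+1}$ by adding these points and the $\delta$-th element of $L$. Let $u_\delta(n)=l_{\delta,t_\delta(n)}$, and let $t_{\delta+1}(n)$ be its downward closure in $L_{\delta+1}$.

Let $\delta$ be a limit. If $\acc(C_\delta)$ is unbounded in $\delta$, let $t_\delta(n)=\bigcup\{t_\alpha(n):\alpha\in\acc(C_\delta)\}$. By the coherence of the clubs and the induction hypothesis, $\boxplus$ holds.

Otherwise $\cf(\delta)=\aleph_0$; this case includes all $\delta\in E$. Let $\delta_0=\max\acc(C_\delta)$, or $\delta_0=0$ if $\acc(C_\delta)=\emptyset$, and let $\delta_0<\delta_1<\cdots$ be cofinal in $\delta$. We define marked segments $s_k(n)\subseteq L_{\delta_k}$, such that for each $k$ we have $s_k(n)=t_{\delta_k}(n)$ for all but finitely many $n$. Start with $s_0=t_{\delta_0}$. If $n>k$ and $t_{\delta_{k+1}}(n)\cap L_{\delta_k}=s_k(n)$, let $s_{k+1}(n)=t_{\delta_{k+1}}(n)$. For the finitely many other $n$, let $s_{k+1}(n)$ be the downward closure in $L_{\delta_{k+1}}$ of
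\[
s_k(n)\quad\text{if }\delta\in S,\qquad\qquad\{l_{\delta_k,s_k(n)}\}\quad\text{if }\delta\notin S.
\]
In all cases $s_{k+1}(n)\cap L_{\delta_k}=s_k(n)$. Let $t_\delta(n)=\bigcup_ks_k(n)$. The first half of $\boxplus$ is clear. The second half holds because $s_0=t_{\delta_0}$, and any member of $\acc(C_\delta)$ other than $\delta_0$ is in $\acc(C_{\delta_0})$.

Call $t_\delta(n)$ \emph{old} if $t_\delta(n)\cap L_\alpha$ is cofinal in it for some $\alpha<\delta$.
\begin{enumerate}
\item[$(*)$] If $\delta\in S$ then every $t_\delta(n)$ is old. If $\delta\in E\setminus S$ then none is.
\end{enumerate}
[Why? At each step $k\ge n$, the displayed alternative is used for $n$. In the first case $s_n(n)$ is cofinal in $t_\delta(n)$. In the second case $s_{k+1}(n)$ has a point above $t_\delta(n)\cap L_{\delta_k}$ for all $k\ge n$.]

\smallskip\noindent\underline{Stage B}: the sets $I_S$.

For $u\in L^\omega$ choose $\delta$ with $u\in L_\delta^\omega$, and let
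\[
u\in I_S\quad\text{iff}\quad\{n:u(n)\in t_\delta(n)\}\in U.
\]
By $\boxplus$ this does not depend on $\delta$, and $I_S$ is downward closed. Each $u_\delta$ belongs to $I_S$ and is $<_U$-above $I_S\cap L_\delta^\omega$. This proves (a).

Suppose that $\sigma$ takes $I_S$ onto $I_{S'}$, and let $L'_\delta,t'_\delta$ be the objects built for $S'$. The set $C=\{\delta:\sigma(L_\delta)=L'_\delta\}$ is a club. For $\delta\in C$ we have $\sigma(t_\delta(n))=t'_\delta(n)$ for $U$-most $n$. Indeed, otherwise one of the two sides properly contains the other for $U$-most $n$. Choosing $u(n)$ in the difference then gives $u\in(L'_\delta)^\omega$ which lies in exactly one of $\sigma(I_S)$ and $I_{S'}$.

So if $\delta\in E\cap\acc(C)$, then for some $n$ the segment $t_\delta(n)$ is old iff $t'_\delta(n)$ is old. By $(*)$, $\delta\in S$ iff $\delta\in S'$. This proves (b).
\end{proof}

For a $1$-type $p(x)$ over $M$ of a point, let $I(p)$ be the set of $u\in L^\omega$ such that $u\le_U\pi(\gamma)$ for some $\gamma\in G$ and $z\in X$ with ``$v(x,z)=\gamma$''${}\in p$. Clearly $I(\sigma(p))=\sigma(I(p))$ for each automorphism $\sigma$ of $M$.

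\begin{claim}\label{types}
For each $S\subseteq E$ there is a type $p_S$ over $M$ with $I(p_S)=I_S$.
\end{claim}

\begin{proof}
Let $\langle u_\alpha:\alpha<\lambda\rangle$ be as in \ref{segments}(a), and choose $\gamma_\alpha\in G$ with $\pi(\gamma_\alpha)=u_\alpha$. By \ref{K}(c) the $\gamma_\alpha$ are $\prec$-increasing. Let $\langle z_\alpha:\alpha<\lambda\rangle$ list $X$. We choose $x_\alpha\in X$ such that
\[
v(x_\beta,x_\alpha)=\gamma_\beta\ \text{ for }\beta<\alpha,\qquad v(x_{\alpha+1},z_\alpha)\preceq\gamma_\alpha .
\]
Let $x_0$ be arbitrary. At a limit $\alpha$, the first demand describes an extension satisfying \ref{K}(b), which $M$ realizes by saturation. At stage $\alpha+1$ we use saturation to get
\[
v(x_{\alpha+1},z)=\min\{\gamma_\alpha,v(x_\alpha,z)\}\qquad\text{for }z\in\{x_\beta:\beta\le\alpha\}\cup\{z_\alpha\}.
\]

For $\beta>\alpha+1$ we have $v(x_\beta,x_{\alpha+1})=\gamma_{\alpha+1}\succ\gamma_\alpha$, so $v(x_\beta,z_\alpha)=v(x_{\alpha+1},z_\alpha)$. Hence the type of $x_\beta$ over any finite subset of $M$ is eventually constant. Let $p_S$ be the limit. It is a type, since its finite restrictions are realized. It gives $v(x,z_\alpha)$ a value $\preceq\gamma_\alpha$ in $G$, and it gives $v(x,x_\alpha)$ the value $\gamma_\alpha$. So $I(p_S)=I_S$.
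\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By \ref{nip}, the countable theory $T$ is dependent and $D$ is good. Split $E$ into $\lambda$ disjoint stationary sets. Their unions form $2^\lambda$ sets $S$, any two of which differ on a stationary set. By \ref{segments}(b) and \ref{types}, the corresponding types $p_S$ are pairwise non-conjugate. The assertion on generic pairs follows by \ref{gprec}.
\end{proof}

\section{Concluding remarks}

\begin{discussion}
The conclusion of Theorem \ref{A} has considerable strength, even for the single diagram $D$ of \S5. Suppose $\Rec_{\nu^+}(D)$ holds for one singular strong limit $\nu$ with $2^\nu=\nu^+$. By Theorem \ref{B}, $\square_\nu$ fails. Steel \cite{St} proved that the failure of $\square_\nu$ at a singular strong limit cardinal implies the axiom of determinacy in $\mathbf L(\mathbb R)$.
\end{discussion}

The following cases of Question \ref{main} remain open.

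\begin{question}
1) Does Theorem \ref{A}(1) hold for $\lambda=\nu^+$ with $\cf(\nu)<\theta$? The inequality $\nu^{<\theta}<\lambda$ is used in \ref{base}, \ref{part}, \ref{rules} and \ref{approx}.

\noindent 2) Does $\Rec_\lambda(D)$ hold for all good dependent $D$ when $\lambda>|T|$ is weakly compact? If so, Theorem \ref{B} is exact in $\mathbf L$.

\noindent 3) The diagram of \S5 has continuum many types, and it is defined from an ultrafilter. Is there an example with $D$ countable?
\end{question}

\end{document}
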